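\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\DF}{\mathcal{E}}
\newcommand{\Jul}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Spectral multipliers on fractals]{The order of smoothness for $L^{p}$ spectral multipliers on p.c.f. self-similar fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
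\maketitle

\section{Introduction}
Functions of the Laplacian on a post-critically finite self-similar (pcfss) set can be studied through the resolvent. Rogers~\cite{Rog} estimated the resolvent for a real parameter, carried the estimate by a Phragm\'en--Lindel\"of argument to every ray that misses the spectrum, and so bounded the kernel of $h(\Delta)$ for holomorphic $h$. When $h$ has only finite smoothness the basic question is that of Mihlin and H\"ormander: how many scale-invariant derivatives make $h(-\Delta)$ bounded on $L^{p}$? Duong, Ouhabaz and Sikora~\cite{DOS} proved that any order $s>d/2$ gives weak type $(1,1)$, where $d$ is the Hausdorff dimension. Their theorem underlies the results on Fourier series in~\cite{Str}, and the same exponent appears on products of fractals~\cite{Sik} and in the endpoint bounds for Schr\"odinger groups of~\cite{CDLY}. It is optimal on $\mathbb{R}^{d}$. On Heisenberg groups, and in fact on all two-step groups, the corresponding exponent can be lowered~\cite{MS,Heb,MM}. To our knowledge it has not been decided for any fractal whether $d/2$ is optimal, or whether the smaller spectral dimension $d_{s}$ should take the place of $d$.

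We show that neither dimension gives the answer for the standard Laplacian on the Sierpinski gaskets, and that heat kernel estimates do not determine the answer. Write $s_{1}$ for the critical order for weak type $(1,1)$. On the gasket built from a simplex with $N\geq3$ vertices we prove (Theorems~\ref{thm:mult} and~\ref{thm:gasket})
\begin{equation*}
 \frac{\log\bigl(2N/(N+2)\bigr)}{\log(N+2)}\leq s_{1}\leq\min\Bigl\{\frac12,\frac{C}{\log N}\Bigr\}
\end{equation*}
with $C$ absolute. So every gasket needs no more smoothness than the real line, and $s_{1}$ tends to zero at the exact rate $1/\log N$, although $d/2\to\infty$ and $d_{s}/2\to1$. On the Vicsek set $s_{1}<1/2$. In the other direction, on each nested fractal we construct a measure with density bounded above and below for which $s_{1}=d/2$ and the critical order on $L^{p}$ is exactly $d|1/p-1/2|$ (Theorem~\ref{thm:sharp}). Such a change of measure preserves the sub-Gaussian estimates, so the theorem of~\cite{DOS} cannot be improved under its hypotheses on any of these sets.

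The gain comes from applying the Phragm\'en--Lindel\"of principle on the complement of the spectrum instead of on a sector. At distance $v$ from the spectrum, a comparison function on a sector gives a decay rate proportional to $v$, and this is the source of the exponent $d/2$. Comparison with the Green function of a Julia set gives the larger rate $v^{\alpha}$, with $\alpha<1$ in our examples. Our results are incomplete in two respects. This argument requires spectral decimation by a polynomial, and we do not find the exact value of $s_{1}$ for the standard measure. On the usual gasket we have $0.113<s_{1}\leq0.5$, to be compared with $d_{s}/2\approx0.683$ and $d/2\approx0.792$.

Section~\ref{sec:prelim} fixes the setting and reduces multiplier theorems to an $L^{1}$ bound at one frequency. The resolvent estimate is proved in Section~\ref{sec:pl} and applied to multipliers in Section~\ref{sec:mult}. In Section~\ref{sec:gasket} we use the self-similar series for the resolvent to find the dependence on $N$ for the gaskets. Section~\ref{sec:sharp} constructs the measures for which $d/2$ is attained, and Section~\ref{sec:examples} lists some consequences.

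\section{Acknowledgements}
The plan of combining a real-axis estimate, a weak spectral bound and a comparison function is taken from~\cite{Rog}; earlier uses of Phragm\'en--Lindel\"of theorems for heat kernels are in~\cite{Dav,CS}. The series in Section~\ref{sec:gasket} is that of~\cite{IPRHS}, and the passage from kernel bounds to multipliers follows~\cite{DOS,DM}. That spectral gaps can improve harmonic analysis was observed by Strichartz~\cite{Str}, and anomalous transport for operators with Julia set spectrum was studied in~\cite{BSB}. The amplitude in Lemma~\ref{lem:wave} is modelled on the transport density of mass optimization~\cite{BB}.

\section{Fractals, Laplacians and the critical order}\label{sec:prelim}

Let $X$ be a pcfss set with maps $F_{1},\dotsc,F_{N}$ and boundary $V_{0}$, such that $X\setminus V_{0}$ is connected; see~\cite{Kig01}. The $n$-cells are the sets $F_{w}(X)$ with $|w|=n$, and $V_{n}$ is the set of their boundary points. The graph $\Gamma_{n}$ joins two points of $V_{n}$ if they lie in a common $n$-cell. We fix a regular harmonic structure with all weights equal to $r$, with Dirichlet form $\DF$ and resistance metric $R_{\rm eff}$. The self-similar measure with equal weights is $\mu$, and $T=N/r$. If $m$ is bounded above and below by positive constants, $L_{m}\geq0$ is the operator of $(\DF,\dom\DF)$ on $L^{2}(m\mu)$. For $m=1$ this is the Neumann Laplacian $L=-\Delta$.

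\begin{notation}
The symbols $\lesssim$ and $\simeq$ allow constants that depend on the fractal and on fixed exponents such as $s$ and $p$, but not on the scale or the multiplier.
\end{notation}

\begin{assumption}\label{ass:metric}
There are $\ell>1$ and a metric $\rho$ such that, with $d=\log N/\log\ell$ and $d_{w}=\log T/\log\ell$, the following hold. Balls of radius $t\leq1$ have measure $\simeq t^{d}$, the $n$-cells have diameter $\lesssim\ell^{-n}$, the graph $\Gamma_{n}$ has diameter $\lesssim\ell^{n}$, and $R_{\rm eff}\simeq\rho^{d_{w}-d}$.
\end{assumption}

This is true of nested fractals with their geodesic metric~\cite{Kum,FHK}. The spectral dimension is $d_{s}=2d/d_{w}$. By~\cite[Section~15]{Kig12} the volume and resistance estimates imply that the heat kernel of $L$, and equally that of any $L_{m}$, satisfies
\begin{equation}\label{eq:hk}
 p_{t}(x,y)\lesssim\min\{1,t\}^{-d/d_{w}}\exp\Bigl(-c\bigl(\rho(x,y)^{d_{w}}/t\bigr)^{1/(d_{w}-1)}\Bigr).
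\end{equation}
We also use three elementary facts. A ball of radius $t$ in $\Gamma_{n}$ has $\lesssim(1+t)^{d}$ vertices. Distinct points of $V_{j}$ are at distance $\gtrsim r^{j-n}$ in $\Gamma_{n}$, as one sees by comparing resistances. Finally, scaling the Sobolev inequality to the $n$-cells gives
\begin{equation}\label{eq:sob}
 \|v\|_{\infty}^{2}\lesssim r^{n}\bigl(\DF(v)+T^{n}\|v\|_{2}^{2}\bigr).
\end{equation}

If $z$ is not a Dirichlet eigenvalue for the measure $m\mu$, let $\eta_{p}$ solve $L_{m}\eta=z\eta$ off $V_{0}$ with $\eta_{p}(q)=\delta_{pq}$ on $V_{0}$. The \emph{boundary matrix} is the complex symmetric matrix
\begin{equation*}
 Q(z)_{pq}=\DF(\eta_{p},\eta_{q})-z\int\eta_{p}\eta_{q}\,m\,d\mu .
\end{equation*}
Suppose $U$ solves $L_{m}U=T^{n}zU$ inside each $n$-cell and equals $u$ on $V_{n}$. Let $M$ be the matrix on $V_{n}$ obtained by adding the boundary matrices of the $n$-cells, each rescaled to $X$ with its density. Then
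\begin{equation}\label{eq:glue}
 \DF(U,v)-T^{n}z\int Uv\,m\,d\mu=r^{-n}\sum_{x\in V_{n}}(Mu)_{x}v(x),\qquad v\in\dom\DF.
\end{equation}

\begin{definition}
For non-integer $s>0$ let $\mathcal{H}^{s}$ be the space of functions on $[0,\infty)$ for which $\|h\|_{(s)}=|h(0)|+\|h\circ\exp\|_{C^{s}(\mathbb{R})}$ is finite. For $1<p<\infty$ let $s_{p}(L_{m})$ be the infimum of those $s$ such that $h(L_{m})$ is bounded on $L^{p}$ for all $h\in\mathcal{H}^{s}$. Define $s_{1}(L_{m})$ in the same way using weak type $(1,1)$.
\end{definition}

For $s>s_{p}$ the closed graph theorem bounds the norm of $h(L_{m})$ by a multiple of $\|h\|_{(s)}$. We write $K_{S}$ for the kernel of an operator $S$. The following are known consequences of~\eqref{eq:hk}; parts (1) and (2) are also presented in~\cite{Sik}.

\begin{proposition}[\cite{DOS,DM}]\label{prop:dos}\
\begin{enumerate}
\item There is $s'$ such that for all $\Lambda>0$ and $h$ supported in $[\frac14,4]$,
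\[\sup_{y}\int|K_{h(L/\Lambda)}(x,y)|\bigl(1+\Lambda^{1/d_{w}}\rho(x,y)\bigr)\,d\mu(x)\lesssim\|h\|_{C^{s'}}.\]
\item A bounded function $h$ gives an operator of weak type $(1,1)$ if
\[\sup_{t,y}\int_{\rho(x,y)\geq t^{1/d_{w}}}|K_{h(L)(1-e^{-tL})}(x,y)|\,d\mu(x)<\infty.\]
\item $s_{1}(L_{m})\leq d/2$ for every $m$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:reduce}
For each $L_{m}$ we have $s_{p}\leq2|1/p-1/2|\,s_{1}$. Moreover $s_{1}(L)\leq\sigma$ provided that, for all $\Lambda\geq1$ and all $h$ supported in $[\frac14,4]$,
\begin{equation}\label{eq:L1}
 \|h(L/\Lambda)\|_{1\to1}\lesssim\|h\|_{C^{\sigma}}.
\end{equation}
\end{lemma}
\begin{proof}
A Littlewood--Paley decomposition of $h\circ\exp$ writes $h\in\mathcal{H}^{s}$ as $\sum h_{j}$ with $\|h_{j}\|_{\infty}\lesssim2^{-js}$ and $\|h_{j}\|_{(a)}\lesssim2^{j(a-s)}$. Take $a>s_{1}$. Marcinkiewicz interpolation and duality give $\|h_{j}(L_{m})\|_{p\to p}\lesssim2^{-js+2ja|1/p-1/2|}$, which proves the first claim.

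Now assume~\eqref{eq:L1}. It holds also for $\Lambda<1$, where only finitely many eigenvalues are involved. Let $s>\sigma$ and let $h$ be supported in $[\frac12,2]$. Using compactly supported mollifiers with enough vanishing moments, write $h=\sum h_{j}$ with $h_{j}$ supported in $[\frac14,4]$ and $\|h_{j}\|_{C^{a}}\lesssim2^{j(a-s)}\|h\|_{C^{s}}$ for $a=\sigma,s'$. By H\"older's inequality, \eqref{eq:L1} and Proposition~\ref{prop:dos}(1), a sufficiently small $\theta>0$ gives
\begin{equation*}
 \int|K_{h(L/\Lambda)}|\bigl(1+\Lambda^{1/d_{w}}\rho\bigr)^{\theta}d\mu
 \lesssim\sum_{j}2^{j(\sigma-s)(1-\theta)+j(s'-s)\theta}\|h\|_{C^{s}}\lesssim\|h\|_{C^{s}}.
\end{equation*}
For $h\in\mathcal{H}^{s}$ apply this to the dyadic pieces of $h(\lambda)(1-e^{-t\lambda})$. The piece at frequency $\Lambda$ contributes $\lesssim\min\{1,t\Lambda\}(1+t\Lambda)^{-\theta/d_{w}}\|h\|_{(s)}$ to the integral in Proposition~\ref{prop:dos}(2), and these bounds are summable uniformly in $t$.
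\end{proof}

\section{Estimates of the resolvent near the spectrum}\label{sec:pl}

In this section and the next we need the spectrum to be described by a polynomial.

\begin{assumption}\label{ass:dec}
There are a real polynomial $R$ of degree $\ell$, an entire function $\Psi$, an interval $I=[0,a]$ and a finite set $Z\subset(0,a]$ such that
\begin{enumerate}
\item $R^{-1}(I)\subset I$ and $I$ contains no critical value of $R$;
\item $\Psi(0)=0$, $\Psi'(0)>0$ and $\Psi(Tz)=R(\Psi(z))$;
\item for each eigenvalue $\lambda>0$ of $L$ there is $i\in\mathbb{Z}$ with $\Psi(T^{-i}\lambda)\in Z$.
\end{enumerate}
\end{assumption}

The Julia set $\Jul$ of $R$ lies in $I$, so all other points escape to infinity. In particular the critical points escape, and $\Jul$ is a Cantor set on which $R$ is expanding~\cite{CG}. It contains the repelling fixed point $0$. Fix $\kappa>1$ such that $|(R^{n})'|\gtrsim\kappa^{n}$ on $\Jul$, and put $\alpha=\log\ell/\log\kappa$.

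\begin{theorem}\label{thm:res}
Let $\Lambda\geq1$, let $A,B\subset X$ be Borel sets, and let $\frac18\leq\re z\leq8$ and $0<v=|\im z|\leq1$. Then
\begin{equation*}
 \bigl\|\one_{A}(z-L/\Lambda)^{-1}\one_{B}\bigr\|_{2\to2}\leq\exp\Bigl(C\log^{2}(2/v)-c\,v^{\alpha}\Lambda^{1/d_{w}}\rho(A,B)\Bigr).
\end{equation*}
\end{theorem}

It may help to compare the unit interval, where the resolvent is a combination of the functions $\exp(\pm i\sqrt{z}\,x)$ and the rate of decay is proportional to $v$. There the spectrum has no gaps to exploit. Under Assumption~\ref{ass:dec} it has gaps at every scale, and decay known on one side of the origin passes through all of them.

Our comparison function is the Green function $G=\lim\ell^{-n}\log^{+}|R^{n}|$. It is H\"older continuous, zero on $\Jul$, positive and harmonic elsewhere, and satisfies $G\circ R=\ell G$ and $G(x)=\log^{+}|x|+O(1)$; see~\cite{CG}. Put
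\begin{equation*}
 Z'=Z\setminus\Jul,\qquad \Sigma=\Jul\cup\bigcup_{i\geq0}R^{-i}(Z')\subset I.
\end{equation*}
The points of $\Sigma\setminus\Jul$ accumulate only at $\Jul$, so $\Sigma$ is closed and nowhere dense.

\begin{lemma}\label{lem:green}
On bounded sets $G(x)\gtrsim\dist(x,\Jul)^{\alpha}$. For $e\in Z'$ and $i\geq0$ we have $|R^{i}(x)-e|\gtrsim\min\{1,|\im x|\}$.
\end{lemma}
\begin{proof}
The orbits of the critical values avoid $I$ and tend to infinity. So for some $t>0$ all inverse branches of all iterates are defined on the discs $B(y,2t)$, $y\in I$. They are uniformly bounded, hence uniformly Lipschitz on $B(y,t)$, and they take $y$ into $I$. This gives the second claim.

For the first, choose $t'>0$ so small that $R$ maps the $t'$-neighborhood of $\Jul$ into the $t$-neighborhood. We may assume $0<\dist(x,\Jul)<t'$. Let $n$ be the first index with $\dist(R^{n}x,\Jul)\geq t'$, and take $y\in\Jul$ within $t$ of $R^{n}x$. Koebe's theorem, applied to the inverse branch taking $R^{n}x$ to $x$, shows $\dist(x,\Jul)\lesssim\kappa^{-n}$. On the other hand $G(x)=\ell^{-n}G(R^{n}x)\gtrsim\kappa^{-n\alpha}$.
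\end{proof}

Fix a small $x_{*}\in(0,1)\setminus\Sigma$. We require that $\Psi$ has a bi-Lipschitz local inverse $\psi$ on $|x|<2x_{*}$ with $\psi(0)=0$, and that $\Psi(t\psi(x))\notin Z$ there for $0\leq t\leq1$. If $T^{k}\psi(x)$ is an eigenvalue, then either $x=0$ or the index in Assumption~\ref{ass:dec}(3) is at most $k$. In both cases $x\in\Sigma$. For $k\geq0$ set
\begin{equation*}
 u(x)=\log\bigl\|\one_{A}(\psi(x)-T^{-k}L)^{-1}\one_{B}\bigr\|_{2\to2},\qquad D=\ell^{k}\rho(A,B).
\end{equation*}
The function $u$ is subharmonic off $\Sigma$, and the spectral theorem gives the weak bound
\begin{equation}\label{eq:weak}
 u(x)\leq C-\log\dist(x,\Sigma),\qquad|x|\leq\tfrac32x_{*}.
\end{equation}

\begin{lemma}\label{lem:circle}
On the circle $|x|=x_{*}$ we have $u\leq C-cD$.
\end{lemma}
\begin{proof}
By~\eqref{eq:hk} and Schur's test, $\|\one_{A}e^{-tL}\one_{B}\|_{2\to2}\lesssim\exp(-c(\rho(A,B)^{d_{w}}/t)^{1/(d_{w}-1)})$. Taking the Laplace transform gives, for $\lambda>0$,
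\[\|\one_{A}(\lambda+L)^{-1}\one_{B}\|_{2\to2}\lesssim\lambda^{-1}\exp\bigl(-c\lambda^{1/d_{w}}\rho(A,B)\bigr).\]
Hence $u\leq C-cD$ on a short segment of the real axis centered at $-x_{*}$. A thin closed annulus about the circle misses $\Sigma$, so $u\leq C$ on it by~\eqref{eq:weak}. The claim follows from the two-constants theorem in the annulus slit along the segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Choose $\gamma>0$ so that no $\ell^{j}\gamma$, $j\in\mathbb{Z}$, is a value of $G$ on $Z'$. For $n\geq1$ let
\[\Omega_{n}=\{x:|x|<x_{*},\ G(x)>\gamma\ell^{-n}\}.\]
The points of $\Sigma$ in $\overline{\Omega}_{n}$ lie in the sets $R^{-i}(Z')$ with $i\leq n+C_{0}$, and the resolvent has at most simple poles there. We cancel them using
\begin{equation*}
 b_{n}(x)=\sum_{i=0}^{n+C_{0}}\sum_{e\in Z'}\Bigl(\log|R^{i}(x)-e|-G(R^{i}(x))\Bigr).
\end{equation*}
Then $u+b_{n}$ extends to a subharmonic function on $\Omega_{n}$. Each summand is at most $C$ and at least $\log\min\{1,|R^{i}(x)-e|\}-C$. With $y=|\im x|$, Lemma~\ref{lem:green} gives
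\begin{equation}\label{eq:bn}
 -Cn\log(2/y)\leq b_{n}(x)\leq Cn,\qquad|x|\leq x_{*}.
\end{equation}

If $G(x)=\gamma\ell^{-n}$ then $|G(x)-G(x')|\gtrsim\ell^{-n}$ for all $x'\in\Sigma$, by the choice of $\gamma$. H\"older continuity gives $\dist(x,\Sigma)\geq e^{-Cn}$, so $u(x)\leq Cn$ by~\eqref{eq:weak}. On the rest of $\partial\Omega_{n}$ we have Lemma~\ref{lem:circle}. Thus, for a small constant $c_{1}$,
\begin{equation*}
 u+b_{n}+c_{1}D\,(G-\gamma\ell^{-n})\leq Cn
\end{equation*}
on $\partial\Omega_{n}$, and therefore throughout $\Omega_{n}$. Given a non-real $x$ with $|x|<x_{*}$, take the least $n\geq1$ with $\gamma\ell^{-n}\leq G(x)/2$. Since $G(x)\gtrsim y^{\alpha}$ we have $n\lesssim\log(2/y)$, and~\eqref{eq:bn} yields
\[u(x)\leq C\log^{2}(2/y)-cDy^{\alpha}.\]
Finally choose $k$ with $T^{k}\simeq\Lambda$, so large that each $z$ in the theorem has $z\Lambda T^{-k}=\psi(x)$ for some $|x|<x_{*}$. Then $y\simeq v$ and $\ell^{k}\simeq\Lambda^{1/d_{w}}$.
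\end{proof}

\section{A multiplier theorem}\label{sec:mult}

\begin{theorem}\label{thm:mult}
Under Assumptions~\ref{ass:metric} and~\ref{ass:dec},
\[s_{1}(L)\leq\frac{\alpha d}{2}=\frac{\log N}{2\log\kappa}.\]
In particular $s_{1}(L)\leq\frac12$ and $s_{p}(L)\leq|\frac1p-\frac12|$ on every Sierpinski gasket, and $s_{1}(L)<\frac12$ on the Vicsek set.
\end{theorem}
\begin{proof}
The particular cases are checked in Examples~\ref{ex:gasket} and~\ref{ex:vicsek} below. For the general bound we verify~\eqref{eq:L1} when $\sigma>\alpha d/2$. Let $\|h\|_{C^{\sigma}}=1$, put $H(\lambda)=e^{\lambda}h(\lambda)$, and fix $y\in X$. Then $K_{h(L/\Lambda)}(\cdot,y)=H(L/\Lambda)P$, where $P=p_{1/\Lambda}(\cdot,y)$. Write $|x|_{y}=\Lambda^{1/d_{w}}\rho(x,y)$. By~\eqref{eq:hk},
\begin{equation}\label{eq:tail}
 \|P\one_{\{|x|_{y}\geq t\}}\|_{2}\lesssim\Lambda^{d/2d_{w}}e^{-ct},\qquad t\geq0.
\end{equation}
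For $t\geq1$ let $A=\{t\leq|x|_{y}<2t\}$, $B=\{|x|_{y}<t/2\}$ and $\delta=t^{-1/\alpha+\epsilon}$. Here $\epsilon>0$ is so small that $\sigma(1/\alpha-\epsilon)>d/2$.

Let $\phi$ have Fourier transform in $C_{c}^{\infty}$ and equal to $1$ near $0$, and let $H_{\delta}=H*\delta^{-1}\phi(\cdot/\delta)$. Then $\|H-H_{\delta}\|_{\infty}\lesssim\delta^{\sigma}$. The function $H_{\delta}$ is entire, and for any $a$
\[|H_{\delta}(z)|\lesssim\bigl(1+\delta^{-1}\dist(\re z,[\tfrac14,4])\bigr)^{-a},\qquad|\im z|\leq\delta.\]
Express $H_{\delta}(L/\Lambda)$ by Cauchy's formula on the lines $\im z=\pm\delta$. Where $\frac18\leq\re z\leq8$, Theorem~\ref{thm:res} bounds the resolvent between $B$ and $A$ by $\exp(C\log^{2}(2/\delta)-ct^{\alpha\epsilon})$. On the rest of the lines the resolvent has norm at most $\delta^{-1}$, and the contribution is $\lesssim\delta^{a-1}$. Hence $\|\one_{A}H(L/\Lambda)\one_{B}\|_{2\to2}\lesssim\delta^{\sigma}$. By~\eqref{eq:tail} and the Cauchy--Schwarz inequality,
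\begin{equation*}
 \int_{A}|K_{h(L/\Lambda)}(x,y)|\,d\mu(x)\lesssim t^{d/2}\bigl(\delta^{\sigma}+e^{-ct}\bigr).
\end{equation*}
This is summable over $t=1,2,4,\dotsc$, and the set $|x|_{y}<1$ contributes $\lesssim1$ by the case $t=0$ of~\eqref{eq:tail}.
\end{proof}

\begin{example}[Sierpinski gaskets]\label{ex:gasket}
The gasket with $N\geq3$ vertices has $\ell=2$, $T=N+2$ and $r=N/T$. We recall its spectral decimation~\cite{FS} in the form needed later. By symmetry the boundary matrix is
\begin{equation}\label{eq:Q}
 Q(z)=b(z)\bigl(NI-\one\one^{t}-\tfrac12\Psi(z)I\bigr)
\end{equation}
for meromorphic functions $b$ and $\Psi$, and we normalize $\DF$ so that $b(0)=1$. Put $x_{i}=\Psi(T^{-i}z)$. Write boundary data as $u=\bar u\one+\tilde u$, where $\bar u$ is the mean. With $x=x_{1}$, the equations at the points of $V_{1}\setminus V_{0}$ have a symmetric matrix whose eigenvalues are among $2-x$, $T-x$ and $2N-x$. Their solution at the midpoint of the vertices $a,a'$ is
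\begin{equation}\label{eq:ext}
 \xi(\tilde u_{a}+\tilde u_{a'})+\chi\bar u,\qquad\xi=\frac1{T-x},\quad\chi=\frac2{2-x}.
\end{equation}
Eliminating these points gives $\Psi(Tz)=R(\Psi(z))$, so that $\Psi$ is entire, and $b(Tz)=r^{-1}\varphi(\Psi(z))b(z)$, where
\begin{equation*}
 R(x)=x(T-x),\qquad\varphi(x)=\frac{2N-x}{(2-x)(T-x)}.
\end{equation*}
Suppose no $x_{i}$ with $i\geq1$ is in $Z=\{2,T,2N\}$. Then the Dirichlet problem is uniquely solvable and $b(z)\neq0$, so $z$ is an eigenvalue exactly when $x_{0}\in\{0,2N\}$. If $x_{0}=0$ and $z\neq0$, some $x_{i}$ equals $T$. As the critical value $T^{2}/4$ exceeds $2N$, Assumption~\ref{ass:dec} holds with $I=[0,2N]$.

We may take $\kappa=N$. Indeed $\Jul\subset[0,T]$ and $R'(x)^{2}=T^{2}-4R(x)$, so $|(R^{n})'|^{2}$ is the product of the factors $T^{2}-4y$ along an orbit in $[0,T]$. The factor is at least $N^{2}$ if $y\leq N+1$. If $y=N+1+t$ with $0<t\leq1$, the next point is $N+1-Nt-t^{2}<N+1$, and the two factors have product at least
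\[(N^{2}-4t)(N^{2}+4Nt)=N^{4}+4Nt(N^{2}-N-4t)\geq N^{4}.\]
A last unpaired factor is at least $N^{2}-4$.
\end{example}

\begin{example}[Vicsek set]\label{ex:vicsek}
Here $N=5$, $\ell=3$ and $T=15$. By~\cite{Zhou,CSW}, parts (2) and (3) of Assumption~\ref{ass:dec} hold with $R(x)=3x(2x-1)(6x-5)$ and $Z=\{\frac12,\frac56,\frac43\}$. Part (1) holds with $I=[0,\frac43]$, because $R$ vanishes at $0,\frac12,\frac56$, while $R(\frac15)$ and $R(1)$ exceed $\frac43$. Points of $[1,\infty)$ and $(-\infty,0)$ escape. Since $R\geq1$ on $[\frac19,\frac13]$ and $R<0$ on $(\frac12,\frac56)$, the Julia set misses both intervals. Outside them $|R'|>5$, so we may take $\kappa>5$.
\end{example}

\section{The critical order on the Sierpinski gaskets}\label{sec:gasket}

\begin{theorem}\label{thm:gasket}
There is an absolute constant $C$ such that on the gasket with $N\geq3$ vertices
\begin{equation*}
 \frac{\log\bigl(2N/(N+2)\bigr)}{\log(N+2)}\leq s_{1}(L)\leq\frac{C}{\log N}.
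\end{equation*}
\end{theorem}

Throughout this section $C$ denotes an absolute constant, while the constants in $\lesssim$ may depend on $N$. Both bounds come from following the mean and the deviation of a solution from a cell to its subcells. By~\eqref{eq:ext}, the data $u^{a}$ on the subcell at the vertex $a$ satisfy
\begin{equation}\label{eq:child}
 \bar u^{a}=\xi\tilde u_{a}+\chi\bar u+\frac{\sigma_{a}}N,\qquad
 \tilde u^{a}=\xi\tilde u+\sigma_{a}\Bigl(e_{a}-\frac{\one}N\Bigr),\qquad
 \sigma_{a}=(1-\chi)\bar u+(1-2\xi)\tilde u_{a},
\end{equation}
where $e_{a}$ is a coordinate vector.

For the upper bound we may assume $N$ is large, by Theorem~\ref{thm:mult}. Let $\mathcal{D}$ be the disc with center $T/2$ and radius $(T+3)/2$. It contains the discs $\mathcal{D}_{0},\mathcal{D}_{1}$ of radius $\frac32$ about $0$ and $T$. The two inverse branches $g_{0},g_{1}$ of $R$ map $\overline{\mathcal{D}}$ into $\mathcal{D}_{0},\mathcal{D}_{1}$ and satisfy $|g_{i}'|\leq C/N$. For a binary word $w$ put $g_{w}=g_{w_{1}}\circ\dotsm\circ g_{w_{n}}$. Since $\Sigma\subset[0,T]\cup\{2N\}$ and $R^{-1}(2N)=\{2,N\}$, the set $\Sigma\cap g_{w}(\mathcal{D})$ is the disjoint union of
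\begin{equation}\label{eq:pieces}
 \Sigma\cap g_{w0}(\mathcal{D}),\qquad\Sigma\cap g_{w1}(\mathcal{D}),\qquad\{g_{w}(2)\},\qquad\{g_{w}(N)\}.
\end{equation}
Let $\mathcal{C}$ be the union of $\partial\mathcal{D}$ and the circles of radius $\frac14$ about $2$ and $N$. It does not meet $\Sigma$. We take $x_{*}$ so small that, for $|x|\leq x_{*}$, we have $|b(\psi(x))|\simeq1$ and $|\psi(x)|$ is less than half the first Dirichlet eigenvalue.

\begin{lemma}\label{lem:L1res}
Fix $c_{*}>0$ depending only on $N$. Suppose $1\leq|w|=n\leq k$, $x\in g_{w}(\mathcal{C})$, $c_{*}\leq|x|\leq x_{*}$ and $z=T^{k}\psi(x)$. Then $\|(L-z)^{-1}\|_{1\to1}\lesssim T^{-k}(CN)^{n}$.
\end{lemma}
\begin{proof}
Put $j=k-n$, $\tau_{i}=|x_{i}|$ and $b_{i}=b(T^{-i}z)$. Then $x_{j}\in\mathcal{C}$, and $x_{i}\in\mathcal{D}_{0}\cup\mathcal{D}_{1}$ for $j<i\leq k$. Since $\tau_{j}\geq1$ and $\tau_{i-1}=\tau_{i}|T-x_{i}|$, induction gives
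\begin{equation}\label{eq:away}
 \min\{\tau_{i},|T-x_{i}|\}\geq(CN)^{j-i},\qquad j<i\leq k.
\end{equation}

We first show that for $j\leq i\leq k$, a solution $\eta$ on $X$ with parameter $T^{-i}z$ and boundary values of modulus at most $1$ satisfies
\begin{equation}\label{eq:eta}
 \|\eta\|_{\infty}\lesssim C^{k-i}|b_{i}|,\qquad\|\eta\|_{1}\lesssim C^{k-i}/\tau_{i}.
\end{equation}
To data $u$ on a cell whose value of $\Psi$ has modulus $\tau$ attach the norms
\[Y_{1}=|\bar u|+\tau^{-1}\|\tilde u\|_{\ell^{1}},\qquad Y_{\infty}=|\bar u|+N\tau^{-1}\|\tilde u\|_{\ell^{\infty}}.\]
Suppose the subcells have the value $x\in\mathcal{D}_{0}\cup\mathcal{D}_{1}$ and put $\tau'=|x|$, so that $|\xi|=\tau'/\tau$. We have $|\chi|\leq4$, $|1-\chi|=\tau'/|2-x|$, $\tau'\leq CN$ and $1\leq CN|\xi|$. Inserting these in~\eqref{eq:child} shows that the means $|\bar u^{a}|$ have average at most $CY_{1}$ and maximum at most $CY_{\infty}$. It also shows
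\begin{align*}
 \frac1N\sum_{a}\frac{\|\tilde u^{a}\|_{\ell^{1}}}{\tau'}&\leq C\frac{\|\tilde u\|_{\ell^{1}}}{\tau}+C\frac{|\bar u|}{|2-x|},\\
 \frac{N\|\tilde u^{a}\|_{\ell^{\infty}}}{\tau'}&\leq C\bigl(1+|\xi|^{-1}\bigr)\frac{N\|\tilde u\|_{\ell^{\infty}}}{\tau}+C\frac{N|\bar u|}{|2-x|}.
\end{align*}
The quantity $q=|\varphi(x)/\xi|=|2N-x|/|2-x|$ is comparable, with absolute constants, to $N$ on $\mathcal{D}_{0}$ and to $1$ on $\mathcal{D}_{1}$. Thus one step multiplies the average of $Y_{1}$ by at most $C$, and the maximum of $Y_{\infty}$ by at most $Cq$. Over the steps from $i$ to $k$ the factors $|\xi|$ have product $\tau_{k}/\tau_{i}$, and the factors $|\varphi|$ have product at most $|b_{i}/b_{k}|$. So the product of the $q$ is $\lesssim|b_{i}|\tau_{i}$. Both norms are initially $\lesssim1/\tau_{i}$. On a cell of the last step they dominate the boundary values, and hence a constant multiple of $\eta$. This proves~\eqref{eq:eta}.

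Let $L^{(i)}$ be the Laplacian with Dirichlet conditions on $V_{i}$. Eliminating the vertices one level at a time by~\eqref{eq:glue}, as in~\cite{IPRHS}, gives
\begin{equation*}
 (L-z)^{-1}=(L^{(k)}-z)^{-1}+\sum_{i=j}^{k}S_{i},\qquad
 K_{S_{i}}=\frac{r^{i}}{b_{i}}\sum_{p,q}(A_{i}^{-1})_{pq}\,\eta_{p}\otimes\eta_{q}.
\end{equation*}
In $S_{i}$, the function $\eta_{p}$ solves the equation in each $i$-cell, equals $1$ at $p$ and vanishes on the rest of $V_{i}$. For $i>j$ the sum is over $V_{i}\setminus V_{i-1}$, and $A_{i}$ is block diagonal with eigenvalues among $2-x_{i}$, $T-x_{i}$, $2N-x_{i}$. For $i=j$ the sum is over $V_{j}$, and $A_{j}$ is the sum over the $j$-cells of the matrices $NI-\one\one^{t}-\frac12x_{j}I$. The first term has norm $\lesssim T^{-k}$ on $L^{1}$, and~\eqref{eq:eta} gives
\[\|S_{i}\|_{1\to1}\lesssim T^{-i}C^{k-i}\tau_{i}^{-1}\|A_{i}^{-1}\|_{\ell^{1}\to\ell^{1}}.\]
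For $i>j$ the last factor is $\lesssim1+|T-x_{i}|^{-1}$. One of $\tau_{i}$ and $|T-x_{i}|$ exceeds $1$, so~\eqref{eq:away} yields $\|S_{i}\|_{1\to1}\lesssim T^{-k}(CN)^{n}$.

Up to a bounded diagonal factor, $A_{j}^{-1}$ is the resolvent at $x_{j}$ of a graph Laplacian on $\Gamma_{j}$, whose spectrum lies in $\Sigma$ by decimation. On $\Sigma$ the function $(\lambda-x_{j})^{-1}$ is approximated by polynomials at a geometric rate, uniformly for $x_{j}\in\mathcal{C}$. Hence the entries of $A_{j}^{-1}$ decay exponentially in the graph distance, as in~\cite{DMS}. Polynomial growth of $\Gamma_{j}$ gives $\|A_{j}^{-1}\|_{\ell^{1}\to\ell^{1}}\lesssim1$, so $S_{j}$ obeys the same bound as the other terms. Summing over $i$ only changes $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gasket}: Upper bound]
We verify~\eqref{eq:L1} with $\sigma=C'/\log N<1$, where $C'$ is absolute. Let $\|h\|_{C^{\sigma}}=1$. Choose $k$ with $T^{k}\simeq\Lambda$ so that $f(x)=h(T^{k}\psi(x)/\Lambda)$ is supported in $[2c_{*},x_{*}/2]$, with $c_{*}$ depending only on $N$. We regard functions of $x$ as multipliers through $\lambda=T^{k}\psi(x)$. There is $n_{0}=n_{0}(N)\geq1$ such that each $g_{w}(\overline{\mathcal{D}})$ with $|w|\geq n_{0}$ that meets the support of $f$ lies in $c_{*}\leq|x|\leq x_{*}$. We may assume $k\geq n_{0}$, since otherwise only boundedly many eigenvalues occur.

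Define $f_{n}$ on $\Sigma$ to be $f(g_{w}(0))$ on each $g_{w}(\mathcal{D})$ with $|w|=n$, and $f$ elsewhere. The function $f_{n_{0}}$ is constant on boundedly many uniformly separated pieces. It therefore has a smooth extension with bounded derivatives, and its multiplier has $L^{1}$ norm $\lesssim1$ by Proposition~\ref{prop:dos}(1). Also $f_{k}=f$ on the spectrum. Indeed, if an eigenvalue has $x_{k}\in g_{w}(\mathcal{D})$ with $|w|=k$, then $x_{0}\neq2N$ and no $x_{i}$ with $i\geq1$ is $2$ or $2N$. By Example~\ref{ex:gasket} this forces $x_{0}=0$.

For $n_{0}\leq n<k$ the difference $f_{n+1}-f_{n}$ is a combination of the indicator functions of the sets~\eqref{eq:pieces} with $|w|=n$, with coefficients $\lesssim(C/N)^{n\sigma}$. Each corresponding spectral projection is the integral of the resolvent over a contour of length $\lesssim T^{k}(C/N)^{n}$ to which Lemma~\ref{lem:L1res} applies. So it has norm $\lesssim C^{n}$ on $L^{1}$. There are at most $4\cdot2^{n}$ terms, and the multiplier $f_{n+1}-f_{n}$ has norm $\lesssim C^{n}N^{-n\sigma}$. This is summable if $C'$ is large enough.
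\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gasket}: Lower bound]
Now let $N\geq3$ be arbitrary, and let $g_{0}$ and $g_{1}=T-g_{0}$ be the inverse branches of $R$ on $[0,T]$. For a real unit vector $u$ with $\bar u=0$, let $v$ be the eigenfunction with boundary values $u$ and parameters $x_{0}=2N$, $x_{1}=N$ and $x_{i}=g_{0}(x_{i-1})$ for $i\geq2$. Then $x_{i}\simeq T^{-i}$. All bounds below are uniform in $u$.

Let $\mathcal{S}_{i}$ be the sum of $\|\tilde v\|_{\ell^{1}}$ over the $i$-cells and $\mathcal{M}_{i}$ the maximum of $\|\tilde v\|_{\ell^{\infty}}$. When $x=0$, formula~\eqref{eq:child} reads $\tilde u^{a}_{a}=r\tilde u_{a}$ and $\tilde u^{a}_{a'}=(\tilde u_{a'}-\tilde u_{a})/T$ for $a'\neq a$. As $\sum_{a'}|\tilde u_{a'}-\tilde u_{a}|\geq N|\tilde u_{a}|$, this gives $\sum_{a}\|\tilde u^{a}\|_{\ell^{1}}\geq2r\|\tilde u\|_{\ell^{1}}$. Replacing $0$ by $x_{i+1}$ introduces an error $O(T^{-i})$ in each of the $N^{i}$ cells. Hence
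\begin{equation*}
 \mathcal{S}_{i+1}\geq2r\mathcal{S}_{i}-O(r^{i}),\qquad\mathcal{M}_{i+1}\geq r\mathcal{M}_{i}-O(T^{-i}).
\end{equation*}
A chain of cells joining two boundary points shows $\mathcal{S}_{i}\gtrsim1$. Iterating the first inequality from a large fixed index therefore gives $\mathcal{S}_{n}\gtrsim(2r)^{n}$. It follows that $\mathcal{M}_{i}\gtrsim(2/T)^{i}$, and iterating the second inequality gives $\mathcal{M}_{n}\gtrsim r^{n}$. The sum of $\|\tilde v\|_{\ell^{2}}^{2}$ over the $n$-cells is $\lesssim r^{n}\DF(v)\lesssim r^{n}$.

Let $v_{n}$ be the eigenfunction that agrees with $v$ on $V_{n}$ but has $x_{n+1}=g_{1}(x_{n})$, the later parameters being given by $g_{0}$. At step $n+1$ we have $\xi=1/g_{0}(x_{n})\simeq T^{n}$, so the new values are $\xi(\tilde v_{a}+\tilde v_{a'})+O(1)$. For $N\geq3$ the sums $\tilde v_{a}+\tilde v_{a'}$ determine $\tilde v$. The later parameters stay away from $Z$, so on each $(n+1)$-cell the normalized $L^{q}$ norms of $v_{n}$ are comparable to its boundary values. For large $n$ we obtain
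\begin{equation*}
 \|v_{n}\|_{\infty}\gtrsim T^{n}r^{n}=N^{n},\qquad\|v_{n}\|_{1}\gtrsim\frac{T^{n}(2r)^{n}}{N^{n}}=2^{n},\qquad\|v_{n}\|_{2}^{2}\lesssim\frac{T^{2n}r^{n}}{N^{n}}=T^{n}.
\end{equation*}

No $x_{i}$ with $i\geq1$ is in $Z$, so the eigenspace is spanned by the functions $v_{n}$ as $u$ varies. Let $P_{n}$ be its projection and $f=\operatorname{sign}v_{n}$. Then $P_{n}f=tv_{n}'$ for another function $v_{n}'$ of this kind. From $\langle P_{n}f,v_{n}\rangle=\|v_{n}\|_{1}$ we get $|t|\gtrsim(2/T)^{n}$. Thus $\|P_{n}f\|_{\infty}\gtrsim(2r)^{n}$, and integrating over a single cell shows $\|P_{n}\|_{p\to p}\gtrsim(2r)^{n}N^{-n/p}$.

Choose $k=n+O(1)$ so that $x_{k}\simeq1$ and $x_{k}<x_{*}$. Then $x_{k}=g_{w}(N)$ with $|w|=k-1$. The point $N$ is isolated in $\Sigma$, we have $\Sigma\cap g_{w}([0,T])=g_{w}(\Sigma\cap[0,T])$, and $|g_{i}'|\geq1/T$. So $x_{k}$ is at distance $\gtrsim T^{-n}$ from the rest of $\Sigma$, and $P_{n}=h(L)$ for a bump function with $\|h\|_{(s)}\lesssim T^{ns}$. Therefore $s_{1}\geq s_{p}\geq(\log2r-p^{-1}\log N)/\log T$. Let $p\to\infty$.
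\end{proof}

\section{Equivalent measures}\label{sec:sharp}

Spectral decimation plays no part in this section.

\begin{theorem}\label{thm:sharp}
Under Assumption~\ref{ass:metric} there is a bounded density $m\geq1$ such that
\[s_{1}(L_{m})=\frac d2,\qquad s_{p}(L_{m})=d\,\Bigl|\frac1p-\frac12\Bigr|\quad(1<p<\infty).\]
\end{theorem}

The upper bounds are Proposition~\ref{prop:dos}(3) and Lemma~\ref{lem:reduce}. For the lower bounds we reverse the point of view of Section~\ref{sec:pl}. We choose a wave that starts at one vertex and fills a region of diameter $1/\epsilon$ despite damping at rate $\epsilon$, and then solve for a density which carries it. The first lemma shows that a density can imitate a potential of either sign on $\Gamma_{n}$.

\begin{lemma}\label{lem:cell}
There are $E,\omega>0$ and numbers $c_{pq}=c_{qp}>0$, for distinct $p,q\in V_{0}$, with the following property. Given $\delta>0$ there are densities $1\leq m_{w}\leq C_{\delta}$, for $w\in[-\omega,\omega]^{V_{0}}$, such that for $z=E+i\epsilon$ and all small $\epsilon\geq0$:
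\begin{enumerate}
\item the Dirichlet problem for $m_{w}\mu$ is uniquely solvable, with solution continuous in $(w,\epsilon)$;
\item the boundary matrix $Q_{w}(z)$ has $|\im Q_{w}(z)|\leq C_{\delta}\epsilon$;
\item the entries of $\re Q_{w}(z)$ are within $\delta$ of those of the map
\[u\mapsto\Bigl(\sum_{q\neq p}c_{pq}(u_{q}-u_{p})+w_{p}u_{p}\Bigr)_{p\in V_{0}}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta_{p}$ be harmonic with $\zeta_{p}(q)=\delta_{pq}$, and let $(\lambda_{j},\phi_{j})$ be the Dirichlet eigenpairs for $\mu$. The boundary matrix for $\mu$ is
\begin{equation*}
 Q(z)_{pq}=\DF(\zeta_{p},\zeta_{q})-z\langle\zeta_{p},\zeta_{q}\rangle+z^{2}\sum_{j}\frac{\langle\zeta_{p},\phi_{j}\rangle\langle\zeta_{q},\phi_{j}\rangle}{z-\lambda_{j}}.
\end{equation*}
Since $X\setminus V_{0}$ is connected, the Green kernel is positive there, so $\lambda_{1}$ is simple and $\phi_{1}>0$. Hence all entries of $Q(E)$ are positive if $E$ is slightly larger than $\lambda_{1}$. Put $c_{pq}=Q(E)_{pq}$, let $\omega$ be the least row sum of $Q(E)$, and set $t_{p}=E^{-1}(\sum_{q}Q(E)_{pq}-w_{p})\geq0$. Then $Q(E)-E\operatorname{diag}(t)$ is the matrix in (3). It is the boundary matrix at $E$ for the measure $\mu+\sum t_{p}\delta_{p}$.

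Take $m_{w}=1+\sum_{p}t_{p}\one_{U_{p}}/\mu(U_{p})$, where $U_{p}$ is a small cell containing $p$. Functions of bounded energy are equicontinuous. So, as the $U_{p}$ shrink, the forms $\int uv\,m_{w}d\mu$ converge in norm on $\dom\DF$, uniformly in $w$, to $\int uv\,d\mu+\sum t_{p}u(p)v(p)$. As $E$ is not a Dirichlet eigenvalue, the Dirichlet problems are uniformly invertible for $z$ near $E$ once the $U_{p}$ are small, and the boundary matrices converge. They are holomorphic in $z$ and real for real $z$, which gives (2).
\end{proof}

Given $w:V_{n}\to[-\omega,\omega]$, place on each $n$-cell the rescaled density $m_{w}$ determined by the values of $w$ at its vertices. Let $M=M(w)$ be the resulting matrix in~\eqref{eq:glue}, with $z=E+i\epsilon$.

\begin{lemma}\label{lem:wave}
There are constants $\delta,c,C>0$ such that the following holds for all large $k$. Let $Y$ be a $j$-cell, $n=j+k$, $W=V_{n}\cap Y$ and $\epsilon=c\ell^{-k}$. Then there are $w$, and a function $u:V_{n}\to\mathbb{C}$ supported within graph distance $Ck$ of $W$, such that
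\begin{equation*}
 |u|\gtrsim N^{-k/2}\ \text{ on }W,\qquad\|M(w)u\|_{\ell^{1}}\lesssim\epsilon.
\end{equation*}
\end{lemma}
\begin{proof}
Write $|x-y|$ for distance in $\Gamma_{n}$, and let $W'$ be the set of vertices at distance less than $K$ from $W$, where $K\simeq k$ is fixed at the end. Distinct points of $V_{j}$ are at distance $\gtrsim r^{-k}$, which is much larger than $K$. So, within distance $K+1$ of $W$, the vertices outside $Y$ form separate tails, each attached at one boundary point of $Y$. Fix $o\in W$. Our unknowns are
\begin{itemize}
\item $w\in[-\omega,\omega]^{W'}$, extended by zero;
\item $\theta:W\to\mathbb{R}$ with $\theta_{o}=0$ and $|\nabla_{e}\theta|\leq\delta$ on each edge $e$ in $Y$, extended to be constant on each tail;
\item a probability vector $\beta$ on the edges in $Y$.
\end{itemize}
They range over a compact convex set. Choose an endpoint $e^{-}$ of each edge and put
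\begin{equation*}
 a_{x}^{2}=e^{-\delta|x-o|}+\frac1{|W|}\sum_{y\in W}e^{-\delta|x-y|}+\sum_{e}\beta_{e}e^{-\delta|x-e^{-}|}.
\end{equation*}
Let $u_{x}=a_{x}e^{i\theta_{x}}$ within distance $K$ of $W$, and $u_{x}=0$ elsewhere. Then $a_{o}\geq1$, $a_{x}\gtrsim N^{-k/2}$ on $W$, and $a_{x}^{2}\leq3e^{-\delta\dist(x,W)}$. On an edge $e=\{x,y\}$ we have $a_{y}/a_{x}=1+O(\delta)$, and $a_{x}a_{y}\geq\beta_{e}/2$ if $e$ is in $Y$.

Let $\nu_{x}$ be the number of $n$-cells containing $x$. By Lemma~\ref{lem:cell}, for $x\in W'$,
\begin{equation*}
 a_{x}^{-2}\re\bigl(\bar u_{x}(Mu)_{x}\bigr)=\nu_{x}w_{x}+\pi_{x},\qquad|\pi_{x}|\leq C_{1}\delta+C_{\delta}\epsilon,
\end{equation*}
with $C_{1}$ independent of $\delta$. Fix $\delta<1$ so small that $C_{1}\delta<\omega/2$ and $\delta<\frac12\min c_{pq}$. Then $|\pi_{x}|\leq\omega$ for large $k$, and $\re M_{xy}\simeq1$ on edges. Polynomial growth gives $\sum a_{x}^{2}\lesssim1$. The imaginary part is
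\begin{equation}\label{eq:current}
 \im\bigl(\bar u_{x}(Mu)_{x}\bigr)=\sum_{y\sim x}\kappa_{xy}(\theta_{y}-\theta_{x})+f_{x},
\end{equation}
where
\begin{equation*}
 \kappa_{xy}=a_{x}a_{y}\re M_{xy}\,\frac{\sin(\theta_{y}-\theta_{x})}{\theta_{y}-\theta_{x}}\simeq a_{x}a_{y},\qquad
 f_{x}=\sum_{y}a_{x}a_{y}\im M_{xy}\cos(\theta_{y}-\theta_{x}).
\end{equation*}
Thus $|f_{x}|\lesssim\epsilon a_{x}^{2}$, and only edges in $Y$ contribute to the sum in~\eqref{eq:current}.

Let $\theta'$ be the solution on the connected graph $W$ of
\[\sum_{y\sim x}\kappa_{xy}(\theta'_{x}-\theta'_{y})=f_{x}\quad(x\neq o),\qquad\theta'_{o}=0,\]
and let $g=\max_{e}|\nabla_{e}\theta'|$. Send $(w,\theta,\beta)$ to the set of triples
\[\Bigl(-\pi/\nu,\ \frac{\delta\,\theta'}{\max\{\delta,g\}},\ \beta'\Bigr)\]
in which $\beta'$ maximizes $\sum\beta'_{e}|\nabla_{e}\theta'|^{2}$. This map has closed graph and nonempty convex values, so it has a fixed point by Kakutani's theorem. At the fixed point, since $W$ has diameter $\lesssim\ell^{k}$,
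\begin{equation*}
 g^{2}=\sum_{e}\beta_{e}|\nabla_{e}\theta'|^{2}\lesssim\sum_{e}\kappa_{e}|\nabla_{e}\theta'|^{2}=\sum_{x\in W}f_{x}\theta'_{x}\lesssim\epsilon\ell^{k}g.
\end{equation*}
For small $c$ this gives $g\leq\delta$, and so $\theta=\theta'$.

Now $\re(\bar u_{x}(Mu)_{x})=0$ on $W'$, and $Mu=0$ on $W\setminus\{o\}$. Summing~\eqref{eq:current} over $W$ gives $a_{o}|(Mu)_{o}|=|\sum_{W}f_{x}|\lesssim\epsilon$. On $W'\setminus W$ we have $|(Mu)_{x}|\lesssim\epsilon a_{x}$. These terms sum to $O(\epsilon)$, because there are at most $|V_{0}|$ tails and $a$ decays exponentially along them. The remaining vertices contribute $\lesssim K^{d}e^{-\delta K/2}$, which is at most $\epsilon$ if $K$ is a large multiple of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For each large $k$ choose a cell $Y_{k}$, of level $j_{k}$, so that the unions $Y_{k}^{*}$ of the $j_{k}$-cells meeting $Y_{k}$ are pairwise disjoint. Apply Lemma~\ref{lem:wave} to $Y_{k}$, with $n=j_{k}+k$. The $n$-cells meeting the support of $u$ lie in $Y_{k}^{*}$. On these cells, for every $k$, let $m$ be the density determined by $w$, and let $m=1$ elsewhere. Then $1\leq m\leq C_{\delta}$.

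Fix $k$ and $1<p<2$. Let $U$ equal $u$ on $V_{n}$, solve $L_{m}U=T^{n}zU$ in the $n$-cells meeting the support of $u$, and vanish on the others. By Lemma~\ref{lem:cell}(1) and compactness, the normalized $L^{p}$ norm of $U$ on a cell dominates its boundary values. As $Y_{k}$ contains $N^{k}$ cells,
\begin{equation}\label{eq:Ulower}
 \|U\|_{p}\gtrsim N^{-n/p}N^{k(1/p-1/2)}.
\end{equation}
Let $G_{x}$ be the kernel of $(L_{m}+T^{n})^{-1}$ with pole at $x$. It is nonnegative with integral $T^{-n}$ against $m\mu$, and $\|G_{x}\|_{\infty}\lesssim r^{n}$ by~\eqref{eq:sob}. So $\|G_{x}\|_{p}\lesssim r^{n}N^{-n/p}$, and the function $f=r^{-n}\sum_{x}(Mu)_{x}G_{x}$ has $\|f\|_{p}\lesssim\epsilon N^{-n/p}$. From~\eqref{eq:glue},
\begin{equation*}
 U=f+(1+z)\,h_{k}(L_{m})f,\qquad h_{k}(\lambda)=(T^{-n}\lambda-z)^{-1}.
\end{equation*}
Since $N^{k}\simeq\epsilon^{-d}$, comparison with~\eqref{eq:Ulower} gives $\|h_{k}(L_{m})\|_{p\to p}\gtrsim\epsilon^{-1-d(1/p-1/2)}$ for large $k$. On the other hand $\|h_{k}\|_{(s)}\lesssim\epsilon^{-1-s}$. Letting $k\to\infty$ shows $s_{p}\geq d(1/p-1/2)$. Duality gives the case $p>2$, and letting $p\to1$ gives $s_{1}\geq d/2$.
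\end{proof}

\section{Estimates for particular operators}\label{sec:examples}

In the following examples $X$ is the gasket with $N\geq3$ vertices and its standard measure, $1<p<\infty$, and
\begin{equation*}
 \min\Bigl\{1,\frac{C}{\log N}\Bigr\}\Bigl|\frac1p-\frac12\Bigr|<s<1,
\end{equation*}
where $C$ is twice the constant in Theorem~\ref{thm:gasket}. Then $s>s_{p}(L)$, so it only remains to compute norms in $\mathcal{H}^{s}$. The bounds that follow from~\cite{DOS} require $s>(\log_{2}N)\,|1/p-1/2|$ instead.

\begin{example}[Riesz means]
The functions $(1-\lambda/\Lambda)_{+}^{s}$ are bounded in $\mathcal{H}^{s}$ uniformly in $\Lambda$. Since finite sums of eigenfunctions are dense, the Riesz means of order $s$ of every $f\in L^{p}$ converge to $f$ in $L^{p}$. Unlike the partial sums in~\cite{Str}, they need not be taken along the spectral gaps.
\end{example}

\begin{example}[Schr\"odinger and wave equations]
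The functions $(1+\lambda)^{-s}e^{it\lambda}$ and $(1+\lambda)^{-s/2}e^{it\sqrt\lambda}$ have norm $\lesssim(1+|t|)^{s}$ in $\mathcal{H}^{s}$. Hence
\begin{equation*}
 \bigl\|(1+L)^{-s}e^{itL}\bigr\|_{p\to p}+\bigl\|(1+L)^{-s/2}e^{it\sqrt L}\bigr\|_{p\to p}\lesssim(1+|t|)^{s}.
\end{equation*}
For the first term, the general endpoint theorem of~\cite{CDLY} gives this when $s\geq d|1/p-1/2|$.
\end{example}

\begin{example}[Imaginary powers]
On functions of mean zero, $\|L^{it}\|_{p\to p}\lesssim(1+|t|)^{s}$.
\end{example}

\end{document}
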